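\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\osc}{osc}

\title{Nucleation on an interval with a growing\\ deposition rate: a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

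\begin{document}
\maketitle

\begin{abstract}
Particles land on the unit interval and move as Brownian motions. Two
that meet form an immobile island, which captures every particle that
reaches it. Georgiou and Wade found the limit of the normalized gap
distribution when the deposition rate is constant, and raised the problem
of rates that grow with time or with the number of islands. We allow any
non-decreasing rate determined by time and the history of the islands,
and show that their limit holds if and only if the rate at the $n$th
nucleation is $o(n^3)$. The limit is exponential if and only if that
rate, divided by $n^3$, tends to infinity. On the borderline we obtain a
one-parameter family of further limit laws, which interpolates between
the two. The proofs rest on a two-sided bound for the nucleation
intensity that holds however many particles are in motion.
\end{abstract}

\section{Introduction}
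\label{sec:intro}

In the first stage of the growth of a thin film, atoms arrive on a
surface, wander, and bind together into islands. The pattern of islands
reflects a competition between the arrival of new atoms and the capture
of those already present, so the incoming flux is a natural control
parameter. See~\cite{etb} for the physical background,
and~\cite{bm,gpe} for one-dimensional lattice models.

Georgiou \& Wade~\cite{gw} introduced the following continuum model on
$[0,1]$. It starts with islands at $0$ and $1$, and nothing else.
\begin{itemize}
\item \emph{Deposition.} At time $t$, particles land at rate $\lambda_t$,
at independent uniform positions.
\item \emph{Diffusion and nucleation.} Particles move as independent
standard Brownian motions. One that reaches an island stops there. Two
moving particles that meet both stop, and their meeting point becomes a
new island.
\end{itemize}
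For constant $\lambda_t$, Theorem~2.3 of~\cite{gw} says that the islands
become equidistributed, and that the normalized gaps between them have a
limit law $G_0$ that is the same for every rate. Problem~(b)
in~\cite[\S 3]{gw} concerns rates that tend to infinity, as a function of
time or of the number of islands. Georgiou and Wade expected their
results to survive slow growth, but noted that their method would not
fully extend to a non-vanishing density of moving particles.

We determine exactly which non-decreasing rates give the limit $G_0$, and
we identify other limits beyond that range. The results are stated
in~\S\ref{sec:results} and compared with earlier work
in~\S\ref{sec:discussion}. In~\S\ref{sec:construction} we construct the
process and bound its nucleation intensity, and in~\S\ref{sec:estimates}
we derive estimates that hold for all rates. Slowly and rapidly growing
rates are treated in~\S\ref{sec:sub} and~\S\ref{sec:super}. The sharpness
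of the condition for $G_0$ is proved in~\S\ref{sec:sharp}, and the
borderline family is constructed in~\S\ref{sec:critical}.

\section{Main results}
\label{sec:results}

Let $I_t$ be the number of islands in $(0,1)$ at time $t$, and let
$\nu_n$ be the time of the $n$th nucleation, with $\nu_0:=0$. The limit
$\nu_\infty:=\lim_n\nu_n$ may be finite.

A \emph{protocol} specifies $\lambda_t\in(0,\infty]$, for
$\nu_n<t\le\nu_{n+1}$, as a measurable function of $t$ and of the birth
times and positions of the first $n$ islands. We require that
$t\mapsto\lambda_t$ be non-decreasing and left-continuous for every
history, and that, a.s., for every $n$ the $n$th nucleation takes place
while the rate is still finite. The last requirement is automatic if the
functions are finite-valued. Set
\[
 \Theta_n:=\frac{\lambda_{\nu_n}}{n^3},\qquad
 \Lambda_t:=\int_0^t\lambda_s^2\ud s .
\]
At time $\nu_n$, let $L_{n,1},\dots,L_{n,n+1}$ be the lengths of the
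gaps, and let $N_n(y)$ be the number of interior islands in $[0,y]$.
Define
\[
 \cE_n(x):=\frac1{n+1}\sum_{i=1}^{n+1}\ind{(n+1)L_{n,i}\le x}.
\]
Convergence of distribution functions means weak convergence. We say that
the islands \emph{equidistribute} if
$\sup_{y\in[0,1]}|n^{-1}N_n(y)-y|\to0$.

We take two facts from earlier work. First, let $H(y,y';B)$ be the
probability that independent Brownian motions from $y,y'\in(0,1)$ meet
before either leaves $(0,1)$, with first meeting point in $B$. By
\cite[Proposition~5.2 and its proof]{gw},
\begin{equation}
\label{eq:psi}
 \int_0^1\!\!\int_0^1 y(1-y)H(y,y';B)\ud y\ud y'=\int_B\psi(z)\ud z,
\end{equation}
where
\[
 \psi(z):=\frac{24}{\pi^4}\sum_{n\text{ odd}}
 \Bigl(\frac{4\tanh(n\pi/2)}{n^4}-\frac{\pi}{n^3}\Bigr)\sin n\pi z,
 \qquad \mu:=\int_0^1\psi\approx0.0783 .
\]
Second, consider the \emph{splitting process}, in which each interval of
length $L$ independently breaks at rate $L^4$, at a relative position
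with density $\psi/\mu$. Start it from the unit interval. By work of
Brennan \& Durrett~\cite{bd1,bd2}, as applied in~\cite[\S 10]{gw}, there
is a constant $\rho\in(0,\infty)$ such that, for each $x\ge0$, a.s.,
\begin{equation}
\label{eq:bd}
 \lim_{\tau\to\infty}\tau^{-1/4}\,
 \#\{\text{pieces at time $\tau$ longer than }x\tau^{-1/4}\}
 =\rho\,\bar G_0(\rho x).
\end{equation}
Here $G_0=1-\bar G_0$ is the limit law in~\cite[Theorem~2.3]{gw}. It is
continuous, has mean~$1$, and, for some $\theta>0$, satisfies
\begin{equation}
\label{eq:tail}
 \log\bar G_0(x)\sim-\theta x^4,\quad\text{as }x\to\infty .
\end{equation}

Our main result is the following.

\begin{theorem}
\label{thm:sub}
For every protocol, with probability one the following are equivalent.
\begin{itemize}
\item[(a)] $\Theta_n\to0$.
\item[(b)] $\lambda_t\Lambda_t^{-3/4}\to0$ as $t\uparrow\nu_\infty$.
\item[(c)] $\cE_n\to G_0$.
\end{itemize}
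When they hold, the islands equidistribute, and
$I_t\sim\rho(\mu\Lambda_t)^{1/4}$ as $t\uparrow\nu_\infty$.
\end{theorem}

For each of the two kinds of rate proposed in~\cite{gw}, one of (a) and
(b) is deterministic.

\begin{corollary}
\label{cor:examples}
(i) Let $\lambda(n)$ be a positive non-decreasing sequence, and let the
rate be $\lambda(n)$ when there are $n$ interior islands. Then
$\cE_n\to G_0$ a.s.\ if $\lambda(n)=o(n^3)$, and otherwise this
convergence has probability zero.

(ii) Let the rate be a finite, positive, non-decreasing function of time.
Then $\cE_n\to G_0$ a.s.\ if $\lambda_t=o(\Lambda_t^{3/4})$, and
otherwise this convergence has probability zero.
\end{corollary}

The condition in (ii) holds for constants, which is the case treated
in~\cite{gw}. It also holds for all positive powers of $t$, for $\re^t$,
and for $\exp(\re^t)$. At the other extreme, the gaps are like those of a
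Poisson process.

\begin{theorem}
\label{thm:super}
Let $G_\infty(x):=1-\re^{-x}$. For every protocol, with probability one,
$\cE_n\to G_\infty$ if and only if $\Theta_n\to\infty$, and in that case
the islands equidistribute.
\end{theorem}

Between the two regimes lie the rates that are invariant under Brownian
scaling.

\begin{theorem}
\label{thm:critical}
Let $a>0$ and $\lambda_t=a(1-t)^{-3/2}$ for $t<1$, with
$\lambda_t=\infty$ for $t\ge1$. This is a protocol with $\nu_\infty=1$.
There are a constant $\rho_a\in(0,\infty)$ and a non-random distribution
function $G^{(a)}$ with the following properties.
\begin{itemize}
\item[(i)] A.s., $I_t\sim\rho_a(1-t)^{-1/2}$ as $t\uparrow1$,
$\Theta_n\to a\rho_a^{-3}$, $\cE_n\to G^{(a)}$, and the islands
equidistribute.
\item[(ii)] We have $G^{(a)}(x)=O(x^{3/2})$ as $x\to0$. There are
$c_a,C_a\in(0,\infty)$ such that
$\re^{-C_ax}\le1-G^{(a)}(x)\le\re^{-c_ax}$ for all large $x$.
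\item[(iii)] We have $G^{(a)}\to G_0$ as $a\to\infty$, and
$G^{(a)}\to G_\infty$ as $a\to0$. The limit $a\rho_a^{-3}$ takes every
value in $(0,\infty)$.
\end{itemize}
\end{theorem}

\section{Discussion}
\label{sec:discussion}

Heuristically, a gap of length $L$ holds about $\lambda L^3/6$ moving
particles when this number is small. So $\Theta_n$ measures the occupancy
of a typical gap, and the whole interval holds of the order of
$\lambda/n^2$ moving particles. The argument of~\cite{gw} restarts the
process whenever no particle is moving, and such times become rare once
$\lambda\gg n^2$. Theorem~\ref{thm:sub} shows that only the occupancy of
a single gap matters.

The range $n^2\ll\lambda\ll n^3$ is the analogue of the quasi-steady
regime of the physics literature. For that regime, Blackman \&
Mulheran~\cite{bm} used a mass-action approximation to predict a
splitting rate proportional to $L^5$, and hence exponent $5$ in place of
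$4$ in~\eqref{eq:tail}. In the Brownian model the exponent is $4$
throughout this range. Castellano \& Politi~\cite{cp} had argued that
mass action fails on a single terrace, and replaced it by a two-particle
calculation; the simulations in~\cite{gpe} also give exponents below~$5$.
Time-dependent input has been studied through rate equations, for example
in~\cite{sittler,wattis}. Those equations do not describe the gaps.

Our method is to condition only on the particles that have nucleated. The
others then form a Poisson process conditioned on a decreasing event, to
which Harris's inequality applies. This use of the inequality is in the
spirit of Boppana \& Spencer~\cite{bs}. We then compare the nucleations
with a splitting process, allowing an error of $o(n)$ nucleations, where
\cite{gw} needs summable errors.

We leave two questions open. For $\lambda(n)=cn^3$ in
Corollary~\ref{cor:examples}(i), our theorems exclude both $G_0$ and
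$G_\infty$ as limits, but we do not prove that $\cE_n$ converges, or that
the islands equidistribute. Also, we do not treat rates that oscillate.
We expect that some regularity is needed there, since pulsed deposition
is believed to obey different scaling laws~\cite{hhw,sittler}.

\section{Construction and nucleation intensity}
\label{sec:construction}

Throughout, $c$ and $C$ are positive constants that do not depend on the
protocol and may change from line to line; subscripts show dependence on
parameters. A statement indexed by a scale holds \emph{eventually} if,
a.s., it holds at all sufficiently large scales. The threshold may be
random, and may depend on the protocol and on all parameters. We use only
countably many parameter values, so exceptional null sets can be
combined. Norms of functions on $(0,1)$ are Lebesgue norms.

Let $W$ be Wiener measure. A \emph{particle} is a point
$\gamma=(\xi,s,v,b)$, with position $\xi\in(0,1)$, time $s>0$,
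\emph{level} $v>0$, and a continuous function $b$ with $b(0)=0$. Its path
is $\gamma(t):=\xi+b(t-s)$ for $t\ge s$. Let $\cP$ be a Poisson process
of particles with intensity $\mathrm{d}\xi\ud s\ud v\,W(\mathrm{d}b)$. A
point of $\cP$ is deposited at time $s$ if $v\le\lambda_s$, and then
follows its path until it stops. While the rate is bounded, the
event-by-event construction of~\cite[\S 4]{gw} applies; as there, we
discard null events such as simultaneous collisions. Set $\lambda_0:=0$,
and $\lambda_t:=\infty$ and $I_t:=\infty$ for $t\ge\nu_\infty$. Let
$\cG_t$ be generated by the points of $\cP$ with $s\le t$, including
their entire paths.

A \emph{pair} $p=(\gamma,\gamma')$ consists of two particles with times
$s(p)<s'(p)$. Write $t(p)$ and $z(p)$ for the time and place at which
their paths first meet. The \emph{mass} of a set of particles is its
intensity measure, and the mass $\mathrm{d}p$ of pairs is the product
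measure. Let $P_k$ be the pair that nucleates at time $\nu_k$.

The next definitions apply to all particles, whether or not they belong
to $\cP$.
\begin{itemize}
\item A particle is \emph{alive} at time $t\ge s$ if $v\le\lambda_s$ and
there is no $r\in[s,t)$ for which $\gamma(r)$ is an island at time $r$.
Here $0$ and $1$ count as islands.
\item Two particles \emph{clash} by time $t$ if, at some time up to $t$,
they are alive and in the same place.
\item A pair $p$ is \emph{viable} if both its members are alive at time
$t(p)$. It is \emph{eligible} if, in addition, neither clashes by time
$t(p)$ with a member of any $P_k$ with $\nu_k<t(p)$.
\item $B(p)$ is the mass of the particles that clash with a member of $p$
by time $t(p)$.
\end{itemize}
Viability, eligibility and $B(p)$ are determined by $p$ and the $P_k$
with $\nu_k<t(p)$. An event is \emph{decreasing} if it is preserved by
deleting points.

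\begin{lemma}
\label{lem:intensity}
(i) In its own filtration, the marked point process $(\nu_k,P_k)_{k\ge1}$
has compensator $\kappa(\mathrm{d}p)=w(p)\ud p$ on
$\{t(p)<\nu_\infty\}$, where $w(p)=0$ unless $p$ is eligible, and
\[
 \re^{-B(p)}\le w(p)\le1\quad\text{for eligible }p .
\]

(ii) Let $\sigma:=\inf\{t:\lambda_t>v_0\}$ for a constant $v_0$. On
$\{\sigma<\infty\}$, condition on $I_\sigma$ and
$P_1,\dots,P_{I_\sigma}$. Any decreasing event, possibly depending on
these data, is at least as likely for the remaining points of $\cP$ as
for an unconditioned copy of $\cP$.
\end{lemma}

\begin{proof}
Let $\bp=(p_1,\dots,p_n)$ have increasing meeting times. Define the
islands, the rate, and the notions above as though these were the only
nucleations, and consider only times at which this rate is finite. Call
$\bp$ consistent if each $p_k$ is eligible. Let $E_t(\bp)$ be the event
that no point of $\cP$ clashes by time $t$ with another point of $\cP$ or
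with a particle of $\bp$. For fixed $\bp$ this event is decreasing, and
it has positive probability.

Add the $2n$ particles of $\bp$ to $\cP$, and let $t\ge t(p_n)$. The
nucleating pairs up to time $t$ are exactly $p_1,\dots,p_n$ if and only
if $\bp$ is consistent and $E_t(\bp)$ occurs. Indeed, the true and the
prescribed evolutions agree until the first unlisted clash, or the first
failure of a listed one. Mecke's formula~\cite[Theorem~4.4]{lp} expresses
an expected sum over tuples of distinct points of $\cP$ as an integral
over added points. It gives
\begin{equation}
\label{eq:mecke}
 \Pr\bigl((P_1,\dots,P_n)\in\mathrm{d}\bp,\ \nu_{n+1}>t\bigr)
 =\ind{\bp\text{ consistent}}\,\Pr(E_t(\bp))\ud\bp ,
\end{equation}
and shows that, on this event, the remaining points are distributed as
$\cP$ conditioned on $E_t(\bp)$. Here $t$ may be a function of $\bp$.

For $t(p)>t(p_n)$ we have $E_{t(p)}(\bp,p)=E_{t(p)}(\bp)\cap E'$, where
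$E'$ is the event that no point of $\cP$ clashes with a member of $p$ by
time $t(p)$. By Jacod's formula~\cite{jacod}, the compensator on
$(\nu_n,\nu_{n+1}]$ is the conditional law of $P_{n+1}$ given
$P_1,\dots,P_n$, divided by the conditional probability that
$\nu_{n+1}\ge t(p)$. So~\eqref{eq:mecke}, for $n$ and $n+1$, gives
\[
 w(p)=\ind{p\text{ eligible}}\,\Pr\bigl(E'\mid E_{t(p)}(\bp)\bigr).
\]
The event $E'$ is decreasing, and $\Pr(E')=\re^{-B(p)}$. Decreasing
events are positively correlated, by Harris's inequality for Poisson
processes~\cite[Theorem~20.4]{lp}. This proves~(i).

For (ii), let $\sigma(\bp)$ be the value of $\sigma$ computed from $\bp$
alone. Given $(P_1,\dots,P_n)=\bp$, the event
$\{\sigma<\infty,\,I_\sigma=n\}$ is $\{\nu_n\le\sigma(\bp)<\nu_{n+1}\}$.
Take $t=\sigma(\bp)$ above, and apply Harris's inequality again.
\end{proof}

\begin{lemma}
\label{lem:martingale}
Let $M$ run through an increasing geometric sequence, and let $g_M(p)$ be
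predictable for the filtration in Lemma~\ref{lem:intensity}(i).
Eventually, for every $t<\nu_\infty$ such that
$\int_{t(p)\le t}g_M^2\ud\kappa\le M^{5/4}$,
\[
 \Bigl|\sum_{\nu_k\le t}g_M(P_k)-\int_{t(p)\le t}g_M\ud\kappa\Bigr|
 \le M^{3/4}.
\]
\end{lemma}

\begin{proof}
The compensator is continuous in time. Stop the compensated sum when its
predictable quadratic variation $\int g_M^2\ud\kappa$ reaches $M^{5/4}$.
By Doob's inequality the claim fails with probability at most $M^{-1/4}$,
which is summable.
\end{proof}

When we estimate $\kappa$, the realized islands and rate are held fixed.
Only the integration variables are Brownian, so the dependence of the
rate on the islands plays no part in these estimates.

Let $f_t$ be the mass density of the positions at time $t$ of the
particles then alive. By time reversal,
\begin{equation}
\label{eq:f}
 f_t(x)=\int_0^t\lambda_s\,
 W\bigl(x+b(t-r)\text{ is not an island at time }r,
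 \text{ for all }r\in[s,t)\bigr)\ud s .
\end{equation}
We often use that the mean exit time of Brownian motion from an interval
of length $L$ is at most $L^2$.

\begin{lemma}
\label{lem:pairs}
Let $s<t<\nu_\infty$, and consider the viable pairs with $t(p)\in(s,t]$.
\begin{itemize}
\item[(i)] Let $\Gamma$ be a gap at time $s$, of length $L$, and let
$F:=\int_\Gamma f_s$. The pairs with $z(p)\in\Gamma$ and $s(p)\le s$ have
mass at most $F^2+F\lambda_tL^3$. Those with $z(p)\in\Gamma$ and $s(p)>s$
have mass at most $L^4(\Lambda_t-\Lambda_s)$.
\item[(ii)] Let $R(p)$ be the length of the interval covered by the two
paths during $[s,t(p)]$. For $j=0,1,2$,
\[
 \int R(p)^j\ud p\le C(t-s)^{(j+1)/2}
 \Bigl(\|f_s\|_2+\int_s^t\lambda_r\ud r\Bigr)^2 .
\]
For the pairs with $s'(p)\le s$, the integral of $\lambda$ may be omitted.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Pairs with $s'(p)\le s$ contribute at most $F^2$. A particle in
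$\Gamma$ at time $s$ stays there for mean time at most $L^2$, during
which partners arrive at rate at most $\lambda_tL$. Finally, the
particles deposited in $\Gamma$ after time $s$ and still there at time
$s'$ have mass at most $\lambda_{s'}L^3$, since the rate is
non-decreasing. Multiply by $\lambda_{s'}L\ud s'$ and integrate.

(ii) Record the position of each particle at the later of time $s$ and
its deposition time. These positions have density at most
$g:=f_s+\int_s^t\lambda_r\ud r$ on $(0,1)$. Let $Y$ be the sum of the
oscillations of the two paths over the $t-s$ units of time after they are
recorded. If the pair meets by time $t$, then the recorded positions are
within $Y$ of each other, and $R(p)\le Y$. By Cauchy--Schwarz the
integral is at most $2\|g\|_2^2\,\Exp Y^{j+1}$. Brownian scaling
completes the proof.
\end{proof}

\section{Estimates for arbitrary protocols}
\label{sec:estimates}

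Take an open interval of length $d$ in $(0,1)$ and a time slot
$(t,t+d^2]$. We say that the interval is \emph{hit} in this slot at level
$v$ if two points of $\cP$, with levels at most $v$, start in the
interval during the slot and meet during the slot, before either has left
the interval. By scaling,
\begin{equation}
\label{eq:hit}
 \Pr(\text{hit})\ge c\min(1,vd^3)^2 .
\end{equation}
Hits of disjoint intervals are independent of each other and of $\cG_t$.
If the rate is at least $v$ in the slot, and $t+d^2<\nu_\infty$, then an
interval that is hit contains an island at time $t+d^2$. For either the
two particles nucleate together, or one of them stops earlier inside the
interval, and particles stop only at islands.

From now on $m$ runs through the dyadic scales $1,2,4,\dots$. Define
\[
 \sigma_m:=\inf\{t:\lambda_t>m^3\},\quad
 T_m:=\sigma_m\wedge\inf\{t:\Lambda_t\ge m^4\},\quad
 T_m':=T_m+2m^{-2}.
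\]
Then $\lambda_t\le m^3$ for $t\le\sigma_m$. Also $T_m<\nu_\infty$ and
$T_m\uparrow\nu_\infty$. If $T_m'<\nu_\infty$, let $\ell_m(x)$ be $m$
times the length of the gap containing $x$ at time $T_m'$; otherwise set
$\ell_m:=0$. The first estimate controls long gaps.

\begin{lemma}
\label{lem:long}
There is a constant $c_1>0$ such that, eventually, $\|\ell_m\|_8\le C$
and $I_{T_m'}\ge c_1m$.
\end{lemma}

\begin{proof}
Cut $(0,1)$ into $m$ equal blocks. In slot $j\ge0$, namely
$(jm^{-2},(j+1)m^{-2}]$, use the level
$v_j:=m^3\wedge\lambda_{jm^{-2}+}$, which is
$\cG_{jm^{-2}}$-measurable. Let $q_j\in[c(v_j/m^3)^2,1)$ be the
conditional probability that a given block is hit in this slot.

Set $j^*:=\lceil m^2T_m\rceil$, so that slot $j^*$ ends by time $T_m'$.
Either $v_{j^*}=m^3$, or else
$m^4=\Lambda_{T_m}\le\sum_{j\le j^*}v_j^2m^{-2}$. In both cases
$\sum_{j\le j^*}q_j\ge c$. For a fixed set of $i$ blocks, the indicator
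that none is hit in slots $0,\dots,j$, multiplied by
$\prod_{l\le j}(1-q_l)^{-i}$, is a non-negative martingale of mean $1$.
By the maximal inequality, the probability that none is hit by slot $j^*$
is at most $\re^{-ci}$.

For $1\le i\le m$, form $\lfloor m/i\rfloor$ successive groups of $i$
blocks, and let $Y_i$ count the groups with no hit by slot $j^*$.
Expanding $2^{Y_i}$ as a product over groups gives
$\Exp2^{Y_i}\le(1+\re^{-ci})^m$. Hence
\[
 \Pr(Y_i>2m\re^{-ci}+2\log_2m)\le m^{-2},\qquad
 \Pr(Y_i>0)\le m\re^{-ci}.
\]
So, eventually, $Y_i\le2m\re^{-ci}+2\log_2m$ for all $i$, and $Y_i=0$ for
$i\ge C\log m$.

If $T_m'\ge\nu_\infty$ there is nothing to prove. Otherwise, a gap at
time $T_m'$ of length at least $2i/m$ contains a group counted by $Y_i$.
Summing over the lengths $L$ of the gaps, we get
\[
 m\|\ell_m\|_8^8=\sum(mL)^9\le2^8m+\sum_i(2i+2)^9Y_i\le Cm .
\]
Finally, $1\le(I_{T_m'}+1)\sum L^2=(I_{T_m'}+1)\|\ell_m\|_1/m$.
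\end{proof}

With $k$ also dyadic, define
\begin{equation}
\label{eq:fbar}
 \bar f_m:=\int_0^{T_1}\lambda_s\ud s+16\sum_{k\le m}k(1+\ell_k^2).
\end{equation}

\begin{lemma}
\label{lem:density}
If $t\le\sigma_m$ is finite, and $x,y$ lie in the same gap at time $t$,
then $f_t(y)\le\bar f_m(x)$. Eventually,
\[
 \|\bar f_m\|_4\le Cm,\qquad \kappa(t(p)\le T_m)\le Cm,\qquad
 I_{T_m}\le Cm .
\]
\end{lemma}

\begin{proof}
Cut the range of integration in~\eqref{eq:f} at $T_1,T_2,T_4,\dots,T_m$.
On the piece that starts at $T_k$, the rate is at most $8k^3$. The part
of this piece up to $T_k'$ contributes at most $16k$. For later $s$, the
reversed path must stay in the gap that contained $x$ at time $T_k'$, so
the contribution is at most $8k^3(\ell_k(x)/k)^2$. This proves the first
claim. The bound on $\|\bar f_m\|_4$ follows from Lemma~\ref{lem:long}.
Here and below, finitely many initial scales contribute only a finite
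random constant.

We apply Lemma~\ref{lem:pairs} to $(T_k,T_{2k}]$, for large $k$. By
part~(ii), the $\kappa$-mass up to $T_k'\wedge T_{2k}$ is at most
$Ck^{-1}(Ck)^2$. By part~(i), the remaining mass is at most
\[
 \int_0^1\bigl(k^{-1}\bar f_{2k}^2\ell_k+8\bar f_{2k}\ell_k^3
 +16k\ell_k^3\bigr)\ud x\le Ck .
\]
Sum over $k<m$, and use Lemma~\ref{lem:martingale} with $g_m=1$.
\end{proof}

The last estimate of this section controls short gaps.

\begin{lemma}
\label{lem:short}
Let $1/r\in\N$. Eventually, at every time $t\le T_m$, at most $Cr^{3/2}m$
gaps have length $r/m$ or less.
\end{lemma}

\begin{proof}
Set $V:=\bar f_m^2+\int_0^{T_m}\lambda_sf_s\ud s$. We first show that
$\|V\|_2\le Cm^2$ eventually. Let $\Gamma$ be the gap containing $x$ at
time $T_k'$. For $T_k'<s\le T_{2k}$, the Markov property
in~\eqref{eq:f} and Lemma~\ref{lem:density} give
\[
 f_s(x)\le\bar f_{2k}(x)\,W(x+b\text{ stays in }\Gamma
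 \text{ for time }s-T_k')+\lambda_s|\Gamma|^2 .
\]
Therefore
\[
 \int_{T_k}^{T_{2k}}\lambda_sf_s\ud s
 \le16k\bar f_{2k}+(8k\bar f_{2k}+16k^2)\ell_k^2 .
\]
The right-hand side has $L^2$ norm at most $Ck^2$ for large $k$, and the
bound on $V$ follows.

Put $d:=r/m$. Each gap of length at most $d$ was created by a nucleation
within $d$ of an earlier island, and a nucleation creates two gaps. Cut
$[0,1]$ into cells of length $d$, and mark the first island in each cell,
if there is one by time $T_m$. Every nucleation in question is within
$2d$ of an earlier marked island.

Let $\zeta$ be a marked island, born at time $t_\zeta$, and put
$\omega_\zeta(y):=(1+|y-\zeta|/d)^{-2}$. Suppose that Brownian motions
from $y,y'$ first meet within $2d$ of $\zeta$, before either hits
$\zeta$. Then the corresponding planar motion leaves a wedge of angle
$\pi/4$ within $3d$ of its apex $(\zeta,\zeta)$. Mapping the wedge to a
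half-plane by a fourth power, we see that this has probability at most
\[
 C\bigl(1+\max(|y-\zeta|,|y'-\zeta|)/d\bigr)^{-4}
 \le C\omega_\zeta(y)\omega_\zeta(y').
\]
Apply this bound from time $t_\zeta\vee s'(p)$. The viable pairs with
$t_\zeta<t(p)\le T_m$ and $|z(p)-\zeta|\le2d$ then have mass at most
\[
 C\Bigl(\int\omega_\zeta f_{t_\zeta}\Bigr)^2
 +C\Bigl(\int\omega_\zeta\Bigr)\int_{t_\zeta}^{T_m}\lambda_s
 \Bigl(\int\omega_\zeta f_s\Bigr)\ud s
 \le Cd\int\omega_\zeta V .
\]
Let $\Omega:=\sum_\zeta\omega_\zeta$. There is at most one marked island
in each cell, so $\Omega\le C$. Also $\int\Omega\le2d(I_{T_m}+2)\le Cr$.
The total mass is thus at most $Cd\|\Omega\|_2\|V\|_2\le Cr^{3/2}m$. Now
apply Lemma~\ref{lem:martingale} to the indicator that $z(p)$ is within
$d$ of an earlier island.
\end{proof}

\section{Subcritical deposition regime}
\label{sec:sub}

Let $Q_t(x,y)$ be the number of gaps at time $t$ that lie in $[0,y]$ and
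are longer than $x$. A nucleation changes $Q_t(x,y)$ by at most $1$. Set
$S_M:=\inf\{t:\mu\Lambda_t\ge M^4\}$.

\begin{proposition}
\label{prop:sub}
Let $x\ge0$, $y\in[0,1]$ and $\eta>0$. There is $\eps>0$, not depending
on the protocol, with the following property. Along any increasing
geometric sequence of scales $M$, eventually,
$\lambda_{S_M}\le\eps M^3$ implies
\[
 \bigl|M^{-1}Q_{S_M}(x/M,y)-y\rho\bar G_0(\rho x)\bigr|\le5\eta .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the splitting process.} Start the splitting process from
the unit interval, and let $e(\tau):=\Exp\sum L^7$, summed over the
pieces at time $\tau$. Since $\sum L=1$, Jensen's inequality gives
$e'=-c\,\Exp\sum L^{11}\le-ce^{5/3}$, so $e(\tau)\le C\tau^{-3/2}$. Also
$(\sum L^4)^2\le\sum L^7$, so the total splitting rate has $L^2$ norm at
most $C\tau^{-3/4}$. Integrating, we find that the number of pieces has
$L^2$ norm at most $C(1+\tau^{1/4})$. Thus~\eqref{eq:bd} also holds in
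mean.

Let $u(\tau,L)$ be the mean number of pieces longer than $x$ at time
$\tau\le1$, starting from an interval of length $L$. By scaling,
$u\le C(1+L)$. The backward equation is
\begin{equation}
\label{eq:backward}
 \mu\,\partial_\tau u(\tau,L)=\int_0^L
 \bigl(u(\tau,z)+u(\tau,L-z)-u(\tau,L)\bigr)L^3\psi(z/L)\ud z .
\end{equation}
By scaling, monotonicity in $x$, and continuity of $G_0$, we have
$u(\tau,L)/L\to\bar u:=\rho\bar G_0(\rho x)$ as $L\to\infty$ and
$\tau\to1$. So, for some $\tau_\eta<1$,
\begin{equation}
\label{eq:linear}
 |u(\tau,L)-\bar uL|\le\eta L+C_\eta,
 \quad\text{for all }L>0\text{ and }\tau\in[\tau_\eta,1].
\end{equation}
In this proof constants may also depend on $x$.

\emph{Step 2: the starting configuration.} We will choose $\delta$ small,
then $K$ large, and then $\eps\le\delta^3$ small. Suppose that
$\lambda_{S_M}\le\eps M^3$. Take the dyadic $m\in[\delta M,2\delta M)$,
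and put $t_0:=T_m'$ and $S:=S_M$. The rate is at most $m^3$ up to time
$S$, so $\Lambda_{t_0\wedge S}\le3m^4$. For small $\delta$ it follows
that $t_0<S$, that $t_0\le T_{2m}$, and that
$\mu\Lambda_{t_0}\le(1-\tau_\eta)M^4$. Also $S\le T_k$ for the dyadic
$k\in[2M,4M)$, because $1/\mu<16$.

For the rest of the proof, multiply lengths by $M$ and times by $M^2$.
Masses are unchanged, the substrate is $[0,M]$, the rate is at most
$\eps$ up to time $S$, and $\mu\Lambda_S=1$. Call the gaps at time $t_0$
\emph{ancestors}. Lemmas~\ref{lem:long} and~\ref{lem:density} give
$I_S+\kappa(t(p)\le S)\le CM$ and
\[
 I_{t_0}+1\le C\delta M,\qquad
 \sum_{\text{ancestors }\Gamma_0}|\Gamma_0|^9\le C_\delta M,\qquad
 \int_0^Mf_{t_0}^4\le C\eps^{4/3}M .
\]
The last bound is Lemma~\ref{lem:density} at the dyadic scale in
$[\eps^{1/3}M,2\eps^{1/3}M)$. With $F_{\Gamma_0}:=\int_{\Gamma_0}f_{t_0}$,
H\"older's inequality yields
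\begin{equation}
\label{eq:old}
 \sum_{\Gamma_0}\bigl(F_{\Gamma_0}+F_{\Gamma_0}^2
 +\eps F_{\Gamma_0}|\Gamma_0|^3\bigr)\le C_\delta\eps^{1/3}M .
\end{equation}
By Lemma~\ref{lem:pairs}(i), this bounds $\kappa(s(p)\le t_0<t(p)\le S)$.

Call an ancestor \emph{long} if its length exceeds $K$, and \emph{short}
otherwise. The sum of $|\Gamma_0|^4$ over long ancestors is at most
$C_\delta M/K$, and so are their number and their total length. By
Lemmas~\ref{lem:pairs}(i) and~\ref{lem:martingale}, at time $S$ they
contain at most $C_\delta(K^{-1}+\eps^{1/3})M$ gaps.

\emph{Step 3: the intensity in short ancestors.} Let
$\Gamma=(\zeta,\zeta+L)$ be a gap that exists at some time in $[t_0,S)$,
inside a short ancestor $\Gamma_0$. Let $(s_0,s_1]$ be the part of its
lifetime in $(t_0,S]$. On $(s_0,s_1]\times\Gamma$, define
\[
 \kappa^*(\mathrm{d}t,\mathrm{d}z):=
 \lambda_t^2L^3\psi\bigl((z-\zeta)/L\bigr)\ud t\ud z .
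\]
These rectangles are disjoint, and there are at most $CM$ of them. We
claim that, on their union, the image of $\kappa$ under
$p\mapsto(t(p),z(p))$ satisfies
\begin{equation}
\label{eq:tv}
 \|\kappa-\kappa^*\|_{\mathrm{TV}}\le C_{\delta,K}\,\eps^{1/3}M .
\end{equation}

Let $\chi_\Gamma$ be the mass measure of pairs of paths that are
deposited in $\Gamma$ at unit rate, at all real times, and meet before
either leaves $\Gamma$. When the second path starts, the first has
density $(z-\zeta)(\zeta+L-z)$. By~\eqref{eq:psi}, scaling, and
invariance under time shifts, the image of $\chi_\Gamma$ is
$L^3\psi((z-\zeta)/L)\ud t\ud z$. So $\kappa^*$ is the image of
$\lambda_{t(p)}^2\chi_\Gamma(\mathrm{d}p)$. The proof of
Lemma~\ref{lem:pairs}(i), with $F\le L^3$, gives
\begin{equation}
\label{eq:straddle}
 \chi_\Gamma\bigl(s(p)\le r<t(p)\bigr)\le2L^6,\quad\text{for all }r .
\end{equation}
Equivalently, by shift invariance, the $t(p)$-marginal of
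$(t(p)-s(p))\chi_\Gamma(\mathrm{d}p)$ is at most $2L^6\ud t$.

Consider the pairs that meet in $(s_0,s_1]\times\Gamma$. For those with
$s(p)\le s_0$, we bound the two measures separately. Their contribution
to $\kappa^*$ is at most $2\eps^2K^6$. Their contribution to $\kappa$ is
covered by~\eqref{eq:old} if $s(p)\le t_0$. The rest of it is at most
$2\eps^2K^6$, by~\eqref{eq:straddle} for $\Gamma_0$.

A pair with $s(p)>s_0$ is eligible exactly when its levels are below the
rate and both paths stay in $\Gamma$ until they meet. Indeed, pairs that
nucleate during $(s_0,s_1)$ stay outside $\Gamma$ from time $s_0$ until
they stop. Integrating out the levels produces the factor
$\lambda_{s(p)}\lambda_{s'(p)}$. By Lemma~\ref{lem:intensity}(i), the
distance between the two measures on these pairs is therefore at most
\begin{equation}
\label{eq:two-errors}
 \int\bigl(\lambda_{t(p)}^2-\lambda_{s(p)}^2\bigr)\ud\chi_\Gamma
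 +\int\lambda_{t(p)}^2B(p)\ud\chi_\Gamma ,
\end{equation}
both integrals being over $\{s_0<s(p),\ t(p)\le s_1\}$. Write the first
integrand as $\int_{[s(p),t(p))}\mathrm{d}(\lambda_r^2)$. By Fubini's
theorem and~\eqref{eq:straddle}, the first integral is at most
$2\eps^2K^6$.

A particle that clashes with $p$ was alive in $\Gamma_0$ at time $t_0$,
or was deposited there later and is still alive at time $s(p)$, or is
deposited in $\Gamma$ during $[s(p),t(p)]$. Hence
\[
 B(p)\le F_{\Gamma_0}+\eps K^3+\eps K\bigl(t(p)-s(p)\bigr),
\]
and the second integral in~\eqref{eq:two-errors} is at most
$C_K(F_{\Gamma_0}+\eps)L(\Lambda_{s_1}-\Lambda_{s_0})$. Its sum over all
$\Gamma\subseteq\Gamma_0$ is at most $C_K(F_{\Gamma_0}+\eps)|\Gamma_0|$.
Adding the errors and using~\eqref{eq:old}, we obtain~\eqref{eq:tv}.

\emph{Step 4: conclusion.} Take either the short ancestors that lie in
$[0,yM]$, or those that meet it. For $t\in[t_0,S]$, let $X_t$ be the sum
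of $u(1-\mu\Lambda_t,|\Gamma|)$ over the gaps $\Gamma$ at time $t$ inside
these ancestors. Then $X_S$ counts the gaps among them that are longer
than $x$. Let $g(t,z)$ be the jump of $X$ that a nucleation at $(t,z)$
would cause. It is predictable, and $|g|\le C_K$. By~\eqref{eq:backward},
\[
 X_S-X_{t_0}=\sum_{t_0<\nu_k\le S}g(\nu_k,z(P_k))-\int g\ud\kappa^* .
\]
Lemma~\ref{lem:martingale} and~\eqref{eq:tv} give
$|X_S-X_{t_0}|\le C_{\delta,K}\eps^{1/3}M+M^{3/4}$.
By~\eqref{eq:linear},
\[
 |X_{t_0}-\bar uyM|\le(\eta+C_\eta\delta+C_\delta/K)M+CK .
\]
The first choice of ancestors bounds the required count from below. The
second, together with the gaps inside long ancestors, bounds it from
above. Choosing $\delta$, $K$ and $\eps$ in turn completes the proof.
\end{proof}

\begin{corollary}
\label{cor:sub}
Set $M_t:=(\mu\Lambda_t)^{1/4}$. For $x\ge0$, $y\in[0,1]$ and $\eta>0$
there is $\eps>0$, not depending on the protocol, such that a.s., if
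$\Lambda_t\to\infty$ and $\limsup\lambda_t\Lambda_t^{-3/4}<\eps$ as
$t\uparrow\nu_\infty$, then
\[
 \limsup_{t\uparrow\nu_\infty}
 \bigl|M_t^{-1}Q_t(x/M_t,y)-y\rho\bar G_0(\rho x)\bigr|\le\eta .
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:sub} with a small $\eta'$, along
$M=(1+\eta')^j$, to the arguments $(0,1)$, $(x,y)$ and $(x/(1+\eta'),y)$.
The first shows that at most $C\eta'M$ nucleations occur between $S_M$
and $S_{(1+\eta')M}$. For $t$ in that interval, the other two bound
$Q_t(x/M_t,y)$ from below and above, up to this error. Now use the
continuity of $G_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}, except (c)$\Rightarrow$(a)]
Suppose (b) holds. Then $\Lambda_t\to\infty$, so
$M_t^{-1}Q_t(x/M_t,y)\to y\rho\bar G_0(\rho x)$ for rational $x,y$. By
monotonicity the convergence is locally uniform. Taking $x=0$ gives
$I_t\sim\rho M_t$, equidistribution, and (a). Since
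$1-\cE_n(x)=Q_{\nu_n}(x/(n+1),1)/(n+1)$, we also get (c).

Suppose (a) holds. For $t$ near $\nu_\infty$, take the least $m$ with
$t\le T_m$. Then $m^3\le8\max(\lambda_t,\Lambda_t^{3/4})$, and
$I_t\le Cm$ by Lemma~\ref{lem:density}. Hence
\[
 \lambda_t\le\lambda_{\nu_{I_t+1}}=o(I_t^3)
 =o\bigl(\max(\lambda_t,\Lambda_t^{3/4})\bigr),
\]
which gives (b).
\end{proof}

\section{Supercritical deposition regime}
\label{sec:super}

We first show that islands born in a short burst behave like independent
uniform points. For fixed $x>0$, let
\[
 u_1(\tau,L):=\re^{-\tau x}\bigl(1+\tau(L-x)\bigr)\ind{L>x}.
\]
This is the mean number of pieces longer than $x$ when $[0,L]$ is cut by
a Poisson process of intensity $\tau$. It satisfies
\begin{gather}
\label{eq:u1-backward}
 \partial_\tau u_1(\tau,L)=\int_0^L
 \bigl(u_1(\tau,z)+u_1(\tau,L-z)-u_1(\tau,L)\bigr)\ud z,\\
\label{eq:u1-linear}
 |u_1(\tau,L)-\tau\re^{-\tau x}L|\le1 .
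\end{gather}

\begin{proposition}
\label{prop:burst}
Fix $D\in\N$, $h\in(0,1)$, $x>0$ and $y\in[0,1]$. Eventually, if
$\sigma_m<\nu_{Dm}\le\sigma_m+h^2m^{-2}$, then for $n_0:=I_{\sigma_m}$,
all $n\in[n_0,Dm]$, and $\tau:=(n-n_0)/m$,
\[
 |N_n(y)-N_{n_0}(y)-y\tau m|
 +\Bigl|Q_{\nu_n}(x/m,1)-\sum_iu_1(\tau,mL_{n_0,i})\Bigr|
 \le C_{D,x}\sqrt h\,m .
\]
\end{proposition}

\begin{proof}
Here constants may depend on $D$ and $x$. We may assume that $h$ is
small, since otherwise the bound is trivial. Write $\sigma=\sigma_m$, and
note that $\|f_\sigma\|_2\le Cm$. Call a particle \emph{old} if its time
is at most $\sigma$, and \emph{new} otherwise.

Let $\chi$ be the mass measure of pairs of new particles with levels
below the rate, where we now allow starting positions anywhere in $\R$.
Given the other coordinates, a pair meets by time $t$ when the starting
position of $\gamma'$ lies in an interval of length
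$Y:=\osc_{[s',t]}(\gamma-\gamma')$. This length has mean
$4\sqrt{(t-s')/\pi}$, and its $L^2$ norm is of the same order. By
translation invariance, the image of $\chi$ under $(t(p),z(p))$ is
$\mathrm{d}\Pi_t\ud z$, where
\[
 \Pi_t:=\frac4{\sqrt\pi}\iint_{\sigma<s<s'<t}
 \lambda_s\lambda_{s'}\sqrt{t-s'}\ud s\ud s' .
\]

Fix $t\in(\sigma,\nu_{Dm}]$ with $\Pi_t\le2Dm$, and consider only pairs
that meet in $(\sigma,t]\times(0,1)$. We claim that, on this set,
\begin{equation}
\label{eq:tv2}
 \|\kappa-\mathrm{d}\Pi\ud z\|_{\mathrm{TV}}\le C\sqrt h\,m .
\end{equation}
Split the following integral at the time when $\int_\sigma^r\lambda$
reaches $m/\sqrt h$, to get
\begin{equation}
\label{eq:sweep}
 A:=\int_\sigma^t\lambda_r\sqrt{t-r}\ud r
 \le\frac m{\sqrt h}\cdot\frac hm+\frac{\sqrt h}m\,\Pi_t\le C\sqrt h .
\end{equation}
Define $R(p)$ as in Lemma~\ref{lem:pairs}, with $s=\sigma$. For $j=0,1,2$,
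the integral of $R^j$ is at most $(h/m)^j$ times
\begin{equation}
\label{eq:three}
 \begin{cases}
 Chm,&\text{over viable pairs of two old particles};\\
 C\|f_\sigma\|_1A\le C\sqrt h\,m,&\text{over viable pairs with one old particle};\\
 C\Pi_t\le Cm,&\text{against }\chi .
 \end{cases}
\end{equation}
The first line is Lemma~\ref{lem:pairs}(ii). For the others, bound $R$ by
the sum of the two oscillations between $\sigma$ and $t$, integrate out
the starting position of $\gamma'$ to get the factor $Y$, and use
Cauchy--Schwarz. Lemma~\ref{lem:martingale}, with
$g_m=mR\,\ind{t(p)>\sigma}$, now gives
\begin{equation}
\label{eq:ranges}
 \sum_{\sigma<\nu_k\le t}R(P_k)\le Ch .
\end{equation}

By~\eqref{eq:three} with $j=0$, to prove~\eqref{eq:tv2} it remains to
bound $\int(1-w)\ud\chi$, where $w:=0$ for pairs with a starting position
outside $(0,1)$. A pair of new particles is eligible if the interval it
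covers contains no island present at time $t$, and misses the intervals
covered by the pairs in~\eqref{eq:ranges}. Each of those intervals
contains an island. For an eligible pair, $1-w\le B(p)$. New particles
contribute to $B(p)$ at most
\[
 B'(p):=\int_\sigma^t\lambda_r\bigl(\osc_{[r\vee s,t]}\gamma
 +\osc_{[r\vee s',t]}\gamma'+C\sqrt{t-r}\bigr)\ud r .
\]
An old particle can clash with $p$ only if its range over $[\sigma,t]$
meets the interval covered by $p$. So, integrating over the spatial
translates of a fixed pair,
\[
 \int_0^1(1-w)\ud z\le
 \bigl(I_t+2+\|f_\sigma\|_1\bigr)\bigl(R(p)+Ch/m\bigr)+Ch+B'(p).
\]
Integrate this over the remaining coordinates. By~\eqref{eq:three}, the
first two terms give at most $Chm$. For fixed $s,s'$, Minkowski's
inequality shows that $B'$ has norm at most $CA$ in $L^2(W\otimes W)$. By
Cauchy--Schwarz with the factor $Y$, the last term gives at most
$CA\Pi_t\le C\sqrt h\,m$. This proves~\eqref{eq:tv2}.

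By Lemma~\ref{lem:martingale}, for all such $t$ the number of islands
born in $(\sigma,t]\times[0,y]$ is within $C\sqrt h\,m$ of $y\Pi_t$, and
$I_t-n_0$ is within $C\sqrt h\,m$ of $\Pi_t$. Since $\Pi$ is continuous
and $h$ is small, $\Pi$ cannot reach $2Dm$ by time $\nu_{Dm}$. So these
estimates hold up to $\nu_{Dm}$, and the bound for $N_n(y)$ follows.

For each $\tau'\in\sqrt h\,\Z\cap[0,2D]$, consider
$\sum_\Gamma u_1(\tau'-\Pi_t/m,m|\Gamma|)$, summed over the gaps at time
$t$, from time $\sigma$ until $\Pi_t=\tau'm$. By~\eqref{eq:u1-linear} its
jumps have size at most $3$. Argue as in Step~4 of the proof of
Proposition~\ref{prop:sub}, using~\eqref{eq:u1-backward}
and~\eqref{eq:tv2}. If $t\le\nu_{Dm}$ and $\Pi_t=\tau'm$, we get
\[
 \Bigl|Q_t(x/m,1)-\sum_iu_1(\tau',mL_{n_0,i})\Bigr|\le C\sqrt h\,m .
\]
Given $n$, take the largest such $\tau'\le\Pi_{\nu_n}/m$. Then
$|\tau-\tau'|\le C\sqrt h$, and at most $C\sqrt h\,m$ nucleations occur
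between $t$ and $\nu_n$. Since $|\partial_\tau u_1|\le C(1+L)$, the
result follows.
\end{proof}

The next lemma says that once the rate exceeds $m^3$, either many islands
form at comparable rates, or there is a burst.

\begin{lemma}
\label{lem:dichotomy}
For $D\in\N$ and $h\in(0,1)$ there are $\beta>0$ and a dyadic $J$,
depending only on $D$ and $h$, such that eventually, if
$\sigma_m<\nu_{Dm}$, at least one of the following holds.
\begin{itemize}
\item[(A)] $I_t\ge I_{\sigma_m}+\beta m$ for some
$t\le\sigma_{Jm}\wedge(\sigma_m+m^{-2})$.
\item[(B)] $\nu_{Dm}\le\sigma_m+h^2m^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take an integer $j\ge2D+2/h$, cut $(0,1)$ into $jm$ equal blocks, and put
$t:=\sigma_m+(jm)^{-2}$. At least half of the blocks contain no island at
time $\sigma_m$. Given $\cG_{\sigma_m}$, they are hit in $(\sigma_m,t]$
at level $m^3$ independently, each with probability at least $cj^{-6}$.
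So, eventually, $I_t\ge I_{\sigma_m}+\beta m$ for some $\beta>0$ depending
only on $j$.

If $t\le\sigma_{Jm}$, then (A) holds. Otherwise
$T_{Jm}'\le t+2(Jm)^{-2}$. If $J\ge\max(2/h,D/c_1)$, then
Lemma~\ref{lem:long} gives (B).
\end{proof}

\begin{corollary}
\label{cor:super}
For $x_0>0$, $y\in[0,1]$ and $\eta>0$ there is $K<\infty$, not depending
on the protocol, such that a.s., if $\liminf\Theta_n>K^3$, then
\[
 \limsup_{n\to\infty}\bigl(|\cE_n(x_0)-G_\infty(x_0)|
 +|n^{-1}N_n(y)-y|\bigr)\le\eta .
\]
\end{corollary}

\begin{proof}
Under the hypothesis every $\sigma_m$ is finite. The index
$n_0=I_{\sigma_m}$ satisfies $\lambda_{\nu_{n_0}}\le m^3$, so
$I_{\sigma_m}\le m/K$ for large $m$. Take $D=2$, $h$ small, and
$K>\max(1,J/\beta)$. Then $I_{\sigma_{Jm}}<\beta m$, so (A) fails, and
Proposition~\ref{prop:burst} applies for all large $m$.
With~\eqref{eq:u1-linear}, it gives, for $m\le n\le2m$,
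\[
 |N_n(y)-yn|+|Q_{\nu_n}(x/m,1)-n\re^{-nx/m}|\le C_x(\sqrt h+1/K)m .
\]
We need $x=x_0m/(n+1)\in[x_0/3,x_0]$. Fix a fine finite grid of $x$ in
that range and use monotonicity; then choose $h$, and then $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
If $\Theta_n\to\infty$, then Corollary~\ref{cor:super} gives
$\cE_n\to G_\infty$ and equidistribution.

Suppose instead that $\Theta_n\le K$ for infinitely many $n$. For such
$n$, take the least $m$ with $c_1m\ge n$ and $m^3\ge Kn^3$, so that
$m\le C_Kn$. For large $n$, Lemma~\ref{lem:long} gives $\nu_n\le T_m'$.
Since $\lambda_{\nu_n}\le m^3$, we get $\Lambda_{\nu_n}\le3m^4$, and so
$\nu_n\le T_{2m}$. By Lemma~\ref{lem:short}, along these $n$,
\[
 \limsup\cE_n\bigl(r/(2C_K)\bigr)\le CC_Kr^{3/2},
 \quad\text{whenever }1/r\in\N .
\]
Since $G_\infty(x)\sim x$ as $x\to0$, this rules out $\cE_n\to G_\infty$.
\end{proof}

\section{Sharpness of the threshold}
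\label{sec:sharp}

If $\cE_n\to G_0$, then by~\eqref{eq:tail} at most a fraction
$\re^{-cx^4}$ of the gaps of normalized length above $x$ can survive
while $n$ grows by a fixed factor. We show that more survive if the rate
reaches order $n^3$.

\begin{proof}[Proof of Theorem~\ref{thm:sub}, (c)$\Rightarrow$(a)]
We first record one more estimate. Fix $x\in\N$ and a dyadic $J$, and
suppose that $\sigma_m<\infty$. Call a gap $\Gamma$ at time $\sigma_m$
\emph{light} if
\[
 x<m|\Gamma|\le2x\quad\text{and}\quad\int_\Gamma f_{\sigma_m}\le x^{7/2}.
\]
Call a light gap \emph{quiet} if it contains no moving particle at time
$\sigma_m$, and no point of $\cP$ with level at most $(Jm)^3$ starts in
it during $(\sigma_m,\sigma_m+m^{-2}]$. The light gaps are determined by
the data in Lemma~\ref{lem:intensity}(ii), and there are at most $m$ of
them. Each is quiet when a certain set of particles, of mass at most
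$x^{7/2}+2J^3x$, contains none of the remaining points. These sets are
disjoint. A lower bound on the number of empty sets is a decreasing
event. So Lemma~\ref{lem:intensity}(ii), Chebyshev's inequality and
Borel--Cantelli show that, eventually,
\begin{equation}
\label{eq:quiet}
 \#\{\text{quiet gaps}\}\ge
 \re^{-x^{7/2}-2J^3x}\,\#\{\text{light gaps}\}-m^{3/4}.
\end{equation}

Now fix an outcome outside all the exceptional null sets, and suppose
that $\cE_n\to G_0$ but $\limsup\Theta_n>0$. Then every $\sigma_m$ is
finite. Put $\alpha_m:=I_{\sigma_m}/m$. If $\lambda_{\nu_n}>m^3$ then
$I_{\sigma_m}<n$, so $\liminf\alpha_m<\infty$. If $\alpha_m\to0$, then
taking the least $m$ with $\lambda_{\nu_n}\le m^3$ shows that
$\Theta_n\to\infty$, contrary to Theorem~\ref{thm:super}. So
$\limsup\alpha_m>0$. Since $\alpha_{2m}\ge\alpha_m/2$, there is a
subsequence along which $\alpha_m\to\alpha\in(0,\infty)$. We restrict $m$
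to this subsequence. By (c),
\begin{equation}
\label{eq:count}
 m^{-1}Q_{\nu_n}(x/m,1)\to\alpha'\bar G_0(\alpha'x),
 \quad\text{whenever }n/m\to\alpha'\in(0,\infty).
\end{equation}

Fix an integer $D>\alpha+1$. By~\eqref{eq:tail}, choose $x\in\N$ with
\[
 (\alpha+1)\bar G_0((\alpha+1)x)<\re^{-x}\alpha\bar G_0(\alpha x),
\]
and then a rational $h$ so small that the difference between the two
sides exceeds $C_{D,x}\sqrt h$. Note that
$u_1(1,L)\ge\re^{-x}\ind{L>x}$. If (B) in Lemma~\ref{lem:dichotomy} held
infinitely often, then Proposition~\ref{prop:burst} with $\tau=1$ would
contradict~\eqref{eq:count}. So (A) holds for all large $m$, with
constants $\beta$ and $J$ that we now fix.

Next, let $x$ be any sufficiently large integer. We claim that
\begin{equation}
\label{eq:light}
 \liminf_m m^{-1}\#\{\text{light gaps}\}\ge\tfrac12\alpha\bar G_0(\alpha x).
\end{equation}
By~\eqref{eq:fbar} and Lemma~\ref{lem:density}, for large $m$,
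\[
 f_{\sigma_m}\le Cx^{9/4}m+\tilde f_m,\quad\text{where }
 \tilde f_m:=16\sum_{k\le m}k\ell_k^2\,\ind{\ell_k>x^{9/8}} .
\]
By Lemma~\ref{lem:long}, for large $k$ the set $\{\ell_k>x^{9/8}\}$ is
covered by the gaps at time $\nu_{\lceil c_1k\rceil}$ that are longer
than $x^{9/8}/k$. By (c), and because $G_0$ has mean $1$, their total
length tends to $\int_{c_1x^{9/8}}^\infty v\ud G_0(v)$. Cauchy--Schwarz,
Lemma~\ref{lem:long} and~\eqref{eq:tail} therefore give
\[
 \limsup_m m^{-1}\|\tilde f_m\|_1\le\exp(-cx^{9/2}).
\]
A gap with $x<m|\Gamma|\le2x$ and $\int_\Gamma\tilde f_m\le1$ is light,
since $2Cx^{13/4}+1\le x^{7/2}$. So the left-hand side
of~\eqref{eq:light} is at least
$\alpha\bar G_0(\alpha x)-\alpha\bar G_0(2\alpha x)-\exp(-cx^{9/2})$, and
the claim follows from~\eqref{eq:tail}.

Quiet gaps are still intact at the time $t$ in (A), and hence at time
$\nu_n$ for $n=I_{\sigma_m}+\lceil\beta m\rceil$.
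By~\eqref{eq:quiet}--\eqref{eq:light},
\[
 (\alpha+\beta)\bar G_0((\alpha+\beta)x)\ge
 \tfrac12\re^{-x^{7/2}-2J^3x}\alpha\bar G_0(\alpha x)
\]
for all large integers $x$. Take logarithms, divide by $x^4$, and let
$x\to\infty$. By~\eqref{eq:tail} we get $(\alpha+\beta)^4\le\alpha^4$,
which is false.
\end{proof}

\section{Critical deposition regime}
\label{sec:critical}

Let $\lambda_t=a(1-t)^{-3/2}$. In this section constants may depend on
$a$; they can be chosen uniformly for $a$ in compact subsets of
$(0,\infty)$. The idea is that at every scale a point has a chance of
being enclosed between two new islands, after which the earlier history
no longer affects it.

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
By~\eqref{eq:hit}, the $m$ blocks of length $1/m$ are hit in the slot
$(1-2m^{-2},1-m^{-2}]$, at the level given by the rate at its start,
independently and with probability at least $c$. So
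$I_{1-m^{-2}}\ge cm$ eventually. Thus we have a protocol, and
$\nu_\infty=1$.

Let $M$ run through a geometric sequence, and rescale by
$(t,z)\mapsto(M^2(t-1),Mz)$. The substrate becomes $[0,M]$, the rate at
time $s\in(-M^2,0)$ becomes $a|s|^{-3/2}$, and time $1-M^{-2}$ becomes
$-1$. Fix $x>0$ and $y\in[0,1]$, and let $Q$ count the gaps in $[0,yM]$
at time $-1$ that are longer than $x$.

Fix $k\in\N$. Eventually, at most $3a2^{-k}M$ particles have been
deposited by time $-4^k$. Also, by~\eqref{eq:hit} for blocks of length
$2^k$, eventually no gap at that time is longer than $M^{1/2}$. Condition
on the positions of the islands and moving particles at time $-4^k$, and
suppose that they number at most $3a2^{-k}M+2$ and satisfy this bound on
the gaps. The gaps now evolve independently, and one of length $L$
contributes at most $L/x$ to $Q$. So the conditional variance of $Q$ is
at most $M^{3/2}/x^2$.

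To estimate the conditional mean, start a second process at time $-4^k$,
with no moving particles and with islands at $M$ and at the multiples of
$2^k$ in $[0,M]$. Give both processes the same later depositions. Let
$Q'$ be the analogue of $Q$. Then $\Exp Q'/M\to y\Psi_k(x)$, where
$2^k\Psi_k(x)$ is the mean number of gaps longer than $x$ produced by one
empty gap of length $2^k$ between times $-4^k$ and $-1$.

Fix $\delta\in(0,1/2)$. For $1\le j\le k$, put $r:=\delta2^j$, and for
$z\in[0,M]$ put $U:=(z-3r,z+3r)$. Say that $z$ is \emph{clear} at stage
$j$ if, in both processes, $U$ contains no island at time $-4^j$, and no
particle then moving has a path that visits $U$ during
$[-4^j,-4^j+r^2]$. The mean number of islands and moving particles at
time $-4^j$ is at most $C2^{-j}M$, and each rules out a set of $z$ of
mean length at most $Cr$. So the points that are not clear at stage $j$
have mean total length at most $C\delta M$.

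Let $E_j(z)$ be the following event. Exactly four of the particles
deposited during $(-4^j,-4^j+r^2]$ have paths that visit $U$ in that
period. Two of them meet in that period while remaining in $(z-2r,z-r)$,
and the other two do so in $(z+r,z+2r)$. This event is independent of
$\cG_{-4^j}$, which determines whether $z$ is clear, and it belongs to
$\cG_{-4^{j-1}}$. If $U\subseteq[0,M]$, then by scaling its probability
is at least some $q=q(a,\delta)>0$. If $z$ is clear and $E_j(z)$ occurs,
then both processes acquire the same empty gap around $z$, and they agree
in that interval from then on. Call $z$ \emph{coupled} if this happens at
some stage.

The probability that $z$ is clear at $k/2$ or more stages, but is not
coupled, is at most $(1-q)^{k/2}$. By Markov's inequality, the points
that are clear at fewer stages have mean total length at most
$2C\delta M$. So the uncoupled points have mean total length at most
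$\eps_kM$, where
\[
 \eps_k:=\inf_{\delta}\bigl(2C\delta+(1-q(a,\delta))^{k/2}\bigr)\to0,
 \quad\text{as }k\to\infty .
\]
A gap that belongs to just one of the processes at time $-1$ consists of
uncoupled points. Hence the conditional mean of $|Q-Q'|$ is at most
$\eps_kM/x$. With the variance bound, Chebyshev's inequality and
Borel--Cantelli, we get
\begin{equation}
\label{eq:cauchy}
 \limsup_M|Q/M-y\Psi_k(x)|\le\eps_k/x,\quad\text{a.s.}
\end{equation}
This holds for every $k$. So $\Psi_k(x)$ converges to a limit $\Psi(x)$,
with $|\Psi(x)-\Psi_k(x)|\le\eps_k/x$, and $Q/M\to y\Psi(x)$ a.s. Since
$Q/M\le1/x$, the convergence also holds in mean. The function $\Psi$ is
non-increasing, and $\Psi(x)\le1/x$.

(i) Put $\rho_a:=\Psi(0+)$. In the original units, at time $1-M^{-2}$ we
have $\lambda=aM^3$ and $\Lambda\le a^2M^4/2$. So this time is at most
$T_m$ for some $m\in[M,CM]$. By Lemma~\ref{lem:short}, for small $x$,
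eventually at most $Cx^{3/2}M$ gaps then have length $x/M$ or less.
Therefore $Q_{1-M^{-2}}(0,y)/M\to y\rho_a$ a.s., and
\begin{equation}
\label{eq:small}
 0\le\rho_a-\Psi(x)\le Cx^{3/2},\quad\text{for small }x .
\end{equation}
We have $\rho_a>0$ by the first paragraph, and $\rho_a\le a$ because each
nucleation uses two particles. Interpolate between the scales $M$ as in
Corollary~\ref{cor:sub}, letting the ratio of the geometric sequence tend
to $1$. This gives (i), with $G^{(a)}(x)=1-\Psi(x/\rho_a)/\rho_a$ at
points of continuity.

(ii) The bound near $0$ is~\eqref{eq:small}. In the rescaled units, a gap
longer than $x$ at time $-1$ contains at least $x-2$ successive unit
blocks, none of which was hit in the slot $(-2,-1]$. So
$\Psi(x)\le\re^{-c(x-2)}$.

For the lower bound, fix $\delta$ so small that the clear points have
mean total length at least $M/2$ at each stage. For large $x$, choose $j$
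with $r\in[x,2x)$, and take $k\ge j$. Suppose that $z$ is clear at stage
$j$, that $E_j(z)$ occurs, and that nothing is deposited in $U$ between
times $-4^j+r^2$ and $-1$. The last event has conditional probability at
least $\re^{-12ar}$. Then at time $-1$ the point $z$ lies in a gap with
length in $(2r,4r)$. Hence $\Psi(x)\ge q\re^{-24ax}/(16x)$.

(iii) As $t\uparrow1$ we have
$\lambda_t\Lambda_t^{-3/4}\to2^{3/4}a^{-1/2}$. So
Corollary~\ref{cor:sub} shows that, as $a\to\infty$,
$\rho_a\sim\rho(\mu a^2/2)^{1/4}$ and $G^{(a)}\to G_0$; in particular
$a\rho_a^{-3}\to0$. As $a\to0$ we have $a\rho_a^{-3}\ge a^{-2}\to\infty$,
and Corollary~\ref{cor:super} gives $G^{(a)}\to G_\infty$.

Finally, $\Psi_k(x)$ is continuous in $a$, being the mean of a bounded
function of a finite Poisson process whose intensity is proportional
to~$a$. The errors in~\eqref{eq:cauchy} and~\eqref{eq:small} are locally
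uniform in $a$, so $\rho_a$ is continuous. By the intermediate value
theorem, $a\rho_a^{-3}$ takes every value in $(0,\infty)$.
\end{proof}

\end{document}
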